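\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\panel}[1]{\begin{center}\fbox{\parbox{0.92\linewidth}{#1}}\end{center}}

\begin{document}
\title{Probability and Quantum amplitudes\\ from one symmetrical interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Skilling and Knuth derived the Feynman and Born rules from the symmetries of combining and chaining paths, after postulating that paths are represented by pairs of real numbers.
We derive the pairs.
Paths start as abstract labels with no coordinates, topology or negatives, and their observable rates multiply along chains.
If rates add on average when one path is scrambled, the calculus is either ordinary probability or the Born rule over the reals, complex numbers or quaternions.

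If instead there is one lossless junction that treats its two inputs symmetrically and commutes with chaining, only ordinary probability and complex amplitudes remain.
The junction need not be perfect.
A balanced junction forces exactly real-positive or exactly complex arithmetic provided that its gain is bounded and stays above some constant exceeding one half.
That threshold is best possible, as are the accompanying bounds on the Born exponent.
\end{abstract}

\section*{Contents:}

\noindent 1. Introduction

\noindent 2. Paths

\noindent 3. Mean rates

\noindent\phantom{space} 3.1. Polynomials\\
\phantom{space} 3.2. Order of interference\\
\phantom{space} 3.3. Number systems\\
\phantom{space} 3.4. Continuous priors

\noindent 4. Interaction

\noindent\phantom{space} 4.1. Fractions\\
\phantom{space} 4.2. Magnitude\\
\phantom{space} 4.3. Commuting paths\\
\phantom{space} 4.4. Modulus and phase\\
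\phantom{space} 4.5. The sum and product rules\\
\phantom{space} 4.6. The exponent\\
\phantom{space} 4.7. Limits of tolerance

\noindent 5. Commentary

\section{Introduction}

``\emph{It is striking that it has so far not been possible to find a logically consistent theory that is close to quantum mechanics, other than quantum mechanics itself.}''
--- Steven Weinberg \cite{Weinberg}
\medskip

Paths can be combined side by side, and they can be chained end to end.
A calculus of paths has to say which numbers follow those operations, and how an observed rate is read from the numbers.

Quantum theory answers with the Feynman rules \cite{Feynman} and the Born rule \cite{Born}.
Skilling and Knuth \cite{SK}, building on \cite{GKS}, obtained both from elementary symmetries.
But they had to assume at the outset that a path carries two real numbers, which is their \emph{Pair Postulate}.
K\"oplinger, Habeck and Goyal \cite{KHG} have since done without it, at the price of admitting quaternions, split-complex numbers and split-quaternions alongside the complex numbers.

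Here the only numbers assumed are the observable rates.
We put the possible calculi through two separate thought-experiments.

The first develops the requirement in \cite{SK} that independently supplied rates add on average.
It forces interference to stop at second order, excludes the split algebras, and leaves four number systems.

The second replaces averaging by a single symmetrical interaction, and gives our main result.
Exactly two calculi survive, classical probability and complex amplitudes.
No real apparatus conserves rates perfectly, so we allow substantial error.
The arithmetic turns out to be unaffected by that error.
Only the exponent in the Born rule can move, and we bound how far.

\section{Paths}

``\emph{As far as I see, all a priori statements in physics have their origin in symmetry.}''
--- Hermann Weyl \cite{Weyl}
\medskip

Let $S$ be a set of labels $x,y,\dots$ for paths.
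We write combination as $x+y$ and chaining as $xy$, without implying that labels are numbers.
The following properties are assumed throughout.

\begin{description}
\item[$\boxed{\text{\it Closure}}$] Any two labels can be combined, and any two can be chained.
\item[$\boxed{\text{\it Combination}}$] Order and grouping are irrelevant, and a blocked path $0$ contributes nothing.
\begin{equation}
x+y=y+x,\qquad (x+y)+z=x+(y+z),\qquad x+0=x
\end{equation}
\item[$\boxed{\text{\it Chaining}}$] Grouping is irrelevant, a common stretch can be factored out at either end, and a blockage blocks the whole chain.
\begin{equation}
\begin{gathered}
(xy)z=x(yz),\qquad 0x=x0=0,\\
(x+y)z=xz+yz,\qquad z(x+y)=zx+zy
\end{gathered}
\end{equation}
\item[$\boxed{\text{\it Rate}}$] Each label has a real rate $p(x)\ge0$, and rates are not all zero. They obey the product rule of probability.
\begin{equation}\label{eq:prod}
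p(xy)=p(x)\,p(y),\qquad p(0)=0
\end{equation}
\end{description}

In algebraic language $S$ is a semiring, possibly non-commutative and possibly without identity.
The pairs of \cite{SK}, with their associative bilinear product, are a special case.
We assume no dimension, scalar multiplication, subtraction, conjugation or continuity.

An \emph{amplitude} is a map $\psi$ from labels to a number system, such that
\begin{equation}\label{eq:feynman}
\psi(x+y)=\psi(x)+\psi(y),\qquad \psi(xy)=\psi(x)\,\psi(y).
\end{equation}
If the rate is a function of the amplitude, then labels of equal amplitude give equal rates in every network.
The amplitude then holds all the observable information, and this is the sense in which we shall identify a calculus.

\section{Mean rates}

``\emph{Each photon then interferes only with itself.}'' --- Paul Dirac \cite{Dirac}
\medskip

Paths may interfere, but interference should average out when their sources are independent.
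In \cite{SK} the average is over a uniform phase.
We have no phase yet, so we ask only that \emph{some} finite randomisation does the job.

\panel{\emph{Scrambling:}\quad There are labels $u_1,\dots,u_m$, and probabilities $w_j>0$ summing to 1, such that for all $x$ and $y$
\begin{equation}\label{eq:scramble}
\sum_{j=1}^m w_j\,p(x+yu_j)=p(x)+p(y).
\end{equation}}

The settings $u_j$ need not form a group, and need not individually preserve rates.

\subsection{Polynomials}

We begin with the method of differencing used for linear functional equations \cite{Szekelyhidi,Lukasik}.
Given labels $h_0,\dots,h_m$, define operators on functions of two labels by
\begin{align*}
D_0F(x,y)&=F(x,\,y+h_0)-F(x,y),\\
D_jF(x,y)&=F(x,\,y+h_j)-F(x+h_ju_j,\,y)\qquad(j=1,\dots,m).
\end{align*}
These are differences of translations, so they commute.
The operator $D_0$ annihilates $p(x)$, and $D_j$ annihilates $p(x+yu_j)$.
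On a function of $y$ alone, each acts as the ordinary difference $\Delta_{h}f(y)=f(y+h)-f(y)$.
Applying all of them to \eqref{eq:scramble} leaves
\begin{equation}
\Delta_{h_0}\Delta_{h_1}\cdots\Delta_{h_m}\,p=0.
\end{equation}
By Newton's interpolation formula, $p(n_1x_1+\dots+n_lx_l)$ is therefore a polynomial of degree at most $m$ in the multiplicities $n_i=0,1,2,\dots$.

A polynomial can be evaluated at real arguments too.
Let $V$ be the real vector space with one basis vector $[x]$ for each label, and give it the associative bilinear product $[x][y]=[xy]$.
Define $P(\sum_i a_i[x_i])$ by putting $n_i=a_i$ in the polynomial.
An identity between polynomials that holds on the non-negative integers holds everywhere.
Hence $P$ is well defined, $P([x])=p(x)$, and for all $v,v'\in V$
\begin{equation}\label{eq:P}
\sum_j w_j\,P(v+v'_j)=P(v)+P(v'),\qquad P(vv')=P(v)P(v'),
\end{equation}
where $v'_j=v'[u_j]$.

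Let $k$ be the highest degree occurring in $P$, and let $Q(v)=\lim_{a\to\infty}a^{-k}P(av)$ be the part of that degree.
We have $k\ge1$, since $P(0)=0$ and rates are not all zero.
Also $Q(v)\ge0$ when the coefficients of $v$ are non-negative integers.
By homogeneity and continuity, the same is true when they are non-negative reals.

\subsection{Order of interference}

Suppose that $k\ge2$.
The leading part of the first identity in \eqref{eq:P} gives
\begin{equation}\label{eq:eps}
\sum_j w_j\,Q(v+\epsilon v'_j)=Q(v)+\epsilon^k Q(v'),
\end{equation}
and we compare powers of $\epsilon$.

At order $\epsilon$, the derivative of $Q$ along $\sum_j w_jv'_j$ vanishes at every $v$.
So $Q$ is unchanged by translation in any such direction.
A vector $\sum_{ij}c_{ij}[x_iu_j]$ can be given non-negative coefficients by adding a large multiple of $\sum_{ij}w_j[x_iu_j]$, which is one of those directions.
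Thus $Q\ge0$ on all such vectors.
At order $\epsilon^k$ we then find
\begin{equation}\label{eq:positive}
Q(v')=\sum_j w_j\,Q(v'_j)\ \ge\ 0\qquad\text{for every }v'\in V.
\end{equation}
Positivity has spread to vectors with negative coefficients.

Now suppose that $k\ge3$, so that the right side of \eqref{eq:eps} has no term in $\epsilon^2$.
The vanishing of that term on the left says that
\[
f(a_1,\dots,a_m)=Q\Big(\sum_j a_j\sqrt{w_j}\,v'_j\Big)
\]
obeys Laplace's equation.
Its average over any sphere about the origin is therefore $f(0)=0$.
Being non-negative, $f$ vanishes identically.
Then every $Q(v'_j)$ is zero, so $Q(v')=0$ by \eqref{eq:positive}.
As $v'$ was arbitrary, this contradicts the definition of $k$.

Hence $k\le2$.
Third differences vanish, and in particular
\begin{equation}\label{eq:sorkin}
p(x+y+z)=p(x+y)+p(y+z)+p(z+x)-p(x)-p(y)-p(z),
\end{equation}
which is \emph{Sorkin's rule} \cite{Sorkin} that there is no third-order interference.
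The product rule was not needed for this.

Non-negativity was needed.
Take $S=\R^n$ with componentwise operations and the signed valuation $p(x)=x_1x_2\cdots x_n$.
Let $u$ run uniformly over the sign patterns with $p(u)=1$.
Both \eqref{eq:prod} and \eqref{eq:scramble} hold, yet interference reaches order $n$.
The case $n=2$ is the split-complex algebra.

\subsection{Number systems}\label{sec:numbers}

By the second identity in \eqref{eq:P}, $P(av)P(v')=P(v)P(av')$ for real $a$.
The coefficient of $a^k$ gives $Q(v)P(v')=P(v)Q(v')$.
Choosing $v'$ with $Q(v')\ne0$ shows that $P$ is a multiple of $Q$, so $P=Q$.

If $k=1$, rates are additive and $p$ is its own amplitude.

If $k=2$, then $P$ is a non-negative quadratic form.
Its null vectors form a subspace by the Cauchy--Schwarz inequality, and an ideal by \eqref{eq:P}.
Factoring them out leaves a non-zero associative real algebra $A$ with an inner product for which $|ab|=|a|\,|b|$.
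Let $\psi(x)$ be the class of $[x]$, so that $\psi$ respects chaining and $p=|\psi|^2$.
The identity
\[
P\big(c_0[x+y]+c_1[x]+c_2[y]\big)=P\big((c_0+c_1)[x]+(c_0+c_2)[y]\big)
\]
holds for non-negative integer $c$'s, and hence for real ones.
Taking $c_0=1$ and $c_1=c_2=-1$ shows that $\psi$ respects combination too.

The identification of $A$ is classical \cite{Albert,UW}.
We give the short argument, because neither finite dimension nor an identity has been assumed.
Polarising $|ab|^2=|a|^2|b|^2$ shows that multiplication by a unit vector preserves inner products, and that
\[
\langle ab,cd\rangle+\langle cb,ad\rangle=2\langle a,c\rangle\langle b,d\rangle .
\]
Take a unit vector $a$ and put $\mu=\langle a,a^2\rangle=\langle a^2,a^3\rangle$.
Setting $b=c=a^2$ and $d=a$ gives $\langle a^3,a\rangle=2\mu^2-1$, from which $|a^3-2\mu a^2+a|^2=0$.
So $e=2\mu a-a^2$ obeys $ea=ae=a$.
There are no zero divisors, so $a$ can be cancelled from $aeb=ab$ and $bea=ba$, making $e$ the identity of $A$.

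Now $\mu=\langle e,a\rangle$, so every unit vector orthogonal to $e$ squares to $-e$.
It follows that two orthogonal such vectors anticommute.
Dimension 1 gives $\R$ and dimension 2 gives $\C$.
Otherwise there are orthonormal vectors $e,\mathbf i,\mathbf j$.
The product $\mathbf{ij}$ is orthogonal to all three, and completes a copy of the quaternions $\HH$.
A further orthogonal unit vector would anticommute with $\mathbf i$ and $\mathbf j$, and so commute with $\mathbf{ij}$.
It would also anticommute with $\mathbf{ij}$, which is impossible.
We have proved:

\panel{\textbf{Theorem 1.}\quad If Scrambling holds, then either $p$ is additive, or $p=|\psi|^2$ for an amplitude $\psi$ with values in $\R$, $\C$ or $\HH$.}

All four cases occur.
The non-negative reals $\R_+$ need only $u=1$, and the others are scrambled by $u=\pm1$.

\subsection{Continuous priors}

The setting of \cite{SK} has real coordinates and a continuous prior, and the argument covers that too.
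Let $S=\R^n$ with a bilinear product, let $p$ be continuous, and let the average in \eqref{eq:scramble} be over any prior of bounded support.

Convolve $p$ with a smooth, compactly supported kernel of unit mass, giving $g$.
Then $p(y)=\langle g(x+yu)\rangle_u-g(x)$, so $p$ is smooth.
From $p(ax)p(y)=p(x)p(ay)$ we get $p(ax)=c(a)p(x)$ with $c$ continuous and multiplicative, so $c(a)=a^k$ for $a>0$.
A smooth homogeneous function is a polynomial, by Taylor's theorem at the origin.

We can therefore take $V=S$ and $P=Q=p$.
Write the second-moment matrix of the random vector $v'u$ as a finite sum $\sum_j z_jz_j^{\sf T}$, and use the vectors $z_j$ in place of $\sqrt{w_j}\,v'_j$ in $f$.
If $k\ge3$ then $p$ vanishes on their span, which almost surely contains $v'u$, so that $p(v')=\langle p(v'u)\rangle_u=0$ as before.
A non-negative $p$ on $\R^n$ cannot be linear, so $k=2$, and Section \ref{sec:numbers} again gives $\R$, $\C$ or $\HH$.

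\section{Interaction}

``\emph{\dots\ a phenomenon which is impossible, absolutely impossible, to explain in any classical way, and which has in it the heart of quantum mechanics.}''
--- Richard Feynman \cite{Lectures}
\medskip

Averaging cannot tell $\C$ from $\R$ or $\HH$.
We now discard Scrambling and look at an interaction directly.

Two paths $x$ and $y$ enter a junction, and two leave it.
Each input either continues, with label $t$, or crosses over, with label $r$.
Exchanging the inputs merely exchanges the outputs.
A half-silvered mirror is the obvious example.
\[
\begin{array}{c} x\ \longrightarrow\\ y\ \longrightarrow\end{array}
\boxed{\begin{array}{c}\\[-6pt] \textbf{Junction}\\[-6pt] \ \end{array}}
\begin{array}{l}\longrightarrow\ tx+ry\\ \longrightarrow\ rx+ty\end{array}
\]
Both routes are to be open, and we name them so that $p(t)\ge p(r)>0$.
The splitting ratio is
\[
\tau=\frac{p(t)}{p(t)+p(r)},\qquad \tfrac12\le\tau<1 .
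\]
The \emph{gain} compares the total output when both inputs are present with the sum of the total outputs when each is present alone.
\[
G(x,y)=\frac{p(tx+ry)+p(rx+ty)}{\big(p(t)+p(r)\big)\big(p(x)+p(y)\big)}
\]
A lossless junction has $G=1$, as does one that loses a fixed fraction of its input.
We ask for much less.

\panel{\emph{Junction Postulate:}\quad There is one such junction for which\\[3pt]
(i) $tx=xt$ and $rx=xr$ for every label $x$;\\[3pt]
(ii) $\lambda\le G(x,y)\le\Lambda$ for all inputs, with constants $\tau<\lambda\le1\le\Lambda<\infty$.}

Condition (i) lets a stretch of path common to both arms be moved from one side of the junction to the other.
Labels other than $t$ and $r$ are not required to commute.
Condition (ii) is read with its denominator cleared, so that it also applies to inputs of zero rate.

\subsection{Fractions}\label{sec:fractions}

Call a label a \emph{denominator} if it has positive rate and commutes with every label.
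Products of denominators are denominators.
We adjoin fractions in the standard way, with $x/c=y/d$ whenever $gdx=gcy$ for some denominator $g$.
They add and multiply by the usual rules, and $p(x/c)=p(x)/p(c)$ is well defined.

The properties of Section 2 still hold, and the map $x\mapsto xt/t$ preserves sums, products and rates.
The Junction Postulate also survives, because two inputs can be put over a common denominator whose rate then cancels.
So it is enough to find an amplitude for the fractions, and from here on they are our labels.

There is now an identity $1=t/t$, and there are integers $n=1+\dots+1$.
The label $u=r/t$ is invertible and commutes with everything.
Its rate $q=p(u)$ satisfies $0<q\le1$ and $1+q=1/\tau$.
Condition (ii) becomes
\begin{equation}\label{eq:J}
\lambda\big[p(x)+p(y)\big]\ \le\ \tau\big[p(x+uy)+p(ux+y)\big]\ \le\ \Lambda\big[p(x)+p(y)\big].
\end{equation}

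\subsection{Magnitude}\label{sec:magnitude}

Three estimates follow from \eqref{eq:J}.

\emph{First, combination cannot enhance a rate too much.}
The upper bound, applied to the inputs $x$ and $y/u$, gives
\[
p(x+y)\le C\max\big(p(x),p(y)\big),\qquad C=\Lambda(1+1/q)/\tau>1 .
\]
Choose $s>0$ with $C^s=2$, and define the multiplicative magnitude $N=p^s$.
We use Artin's device \cite{Artin} to obtain a triangle inequality.
A sum of two terms has at most twice the larger magnitude.
By repeated halving, after padding with zeros, a sum of $l$ terms has at most $2l$ times the largest magnitude.
Expand $(x+y)^n$ into $n+1$ groups, the $j$th holding the $\binom nj$ words with $j$ factors $x$.
Each such word has magnitude $N(x)^jN(y)^{n-j}$, whatever the order of its factors.
Thus
\[
N(x+y)^n\le4(n+1)\max_j\tbinom nj N(x)^jN(y)^{n-j}\le4(n+1)\big(N(x)+N(y)\big)^n .
\]
Taking $n$th roots and letting $n$ grow,
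\begin{equation}\label{eq:triangle}
N(x+y)\le N(x)+N(y).
\end{equation}

\emph{Second, a weak path cannot extinguish a strong one.}
Without subtraction, this does not follow from \eqref{eq:triangle}.
Since $\lambda>\tau$, we can choose $\delta>0$ with $\tau(1+\delta)^{1/s}<\lambda$.
Suppose that $N(z)\le\delta N(x)$, and apply the lower bound in \eqref{eq:J} to the inputs $x/u$ and $z$.
The second output is $x+z$.
The first is $x/u+uz$, whose magnitude is at most $(1+\delta)N(x/u)$ because $N(u)\le1$.
Hence
\[
\tau\,p(x+z)\ \ge\ \big[\lambda-\tau(1+\delta)^{1/s}\big]\,p(x/u).
\]
As $p(x/u)\ge p(x)$, there is a constant $\beta>0$ such that
\begin{equation}\label{eq:lower}
N(x+z)\ge\beta N(x)\qquad\text{whenever}\quad N(z)\le\delta N(x).
\end{equation}

This implies continuity.
Let $N(z_n)\to0$ and $N(x)>0$.
For each fixed $l$ we can write $(x+z_n)^l=x^l+z_n'$, with $N(z_n')\to0$ by \eqref{eq:triangle}.
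Then \eqref{eq:lower} gives $\liminf N(x+z_n)\ge\beta^{1/l}N(x)$, and $l$ is arbitrary.
The opposite bound, and the case $N(x)=0$, come from \eqref{eq:triangle}.
So for every $x$,
\begin{equation}\label{eq:continuity}
N(z_n)\to0\quad\text{implies}\quad N(x+z_n)\to N(x).
\end{equation}

\emph{Third, the integers are unbounded.}
If every integer had magnitude at most $B$, the binomial theorem would give $N(1+u)^n\le(n+1)B$ for all $n$, and so $p(1+u)\le1$.
Putting $x=y=1$ in \eqref{eq:J} would then give $\lambda\le\tau$.
Therefore
\begin{equation}\label{eq:limitless}
\sup_n N(n)=\infty .
\end{equation}

\subsection{Commuting paths}

We need two published results.
\begin{description}
\item[\rm Berkovich {\cite[Theorem 1.2.1]{Berkovich}}.]
Let a commutative ring have a seminorm, meaning a non-negative function with $\|0\|=0$, $\|1\|=1$, $\|f-g\|\le\|f\|+\|g\|$ and $\|fg\|\le\|f\|\,\|g\|$.
Then it has a seminorm $\nu\le\|\cdot\|$ with $\nu(fg)=\nu(f)\nu(g)$.
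(Apply the cited theorem to the separated completion.)
\item[\rm Ostrowski {\cite[Theorem II.4.2]{Neukirch}}.]
If an absolute value $\nu$ on a field is unbounded on the integers, then $\nu=|\chi|^\gamma$ for some embedding $\chi$ of the field in $\C$ and some $\gamma>0$.
(Apply the cited theorem to the completion.)
\end{description}

Let $T$ be any set of mutually commuting labels that contains $0$ and $1$ and is closed under both operations.
Within $T$ every label of positive rate is a denominator, so we can repeat the construction of Section \ref{sec:fractions} to get a system $T'$.
There, every element of positive magnitude has an inverse, and \eqref{eq:triangle} and \eqref{eq:lower} still hold.

Form the ring of formal differences $a-b$ of elements of $T'$.
As usual, $a-b=a'-b'$ means that $a+b'+z=a'+b+z$ for some $z\in T'$.
Define
\[
\|f\|=\inf\big\{N(a)+N(b)\ :\ f=a-b\big\}.
\]
The two seminorm inequalities follow from \eqref{eq:triangle}, and $\|a\|\le N(a)$ for $a\in T'$.
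What has to be checked is that the construction does not collapse to zero.

Suppose that $1=a-b$, so that $1+b+z=a+z$ for some $z$.
By induction,
\[
n(1+b)+z=na+z\qquad\text{for every integer } n .
\]
If $N(b)\le\delta$, then $N(1+b)\ge\beta$ by \eqref{eq:lower}.
When $N(n)$ is large enough, \eqref{eq:lower} applies again on the left and \eqref{eq:triangle} applies on the right, giving
\[
\beta^2N(n)\le N(n)N(a)+N(z).
\]
By \eqref{eq:limitless}, $N(a)\ge\beta^2$.
Thus $\|1\|\ge\min(\delta,\beta^2)>0$.
Since $\|1\|\le\|1\|^2$ and $\|1\|\le N(1)=1$, we have $\|1\|=1$.

Berkovich's theorem now supplies a multiplicative seminorm with $\nu\le N$ on $T'$.
If $N(a)>0$, the same bound applies to $1/a$, which forces $\nu(a)=N(a)$.
If $N(a)=0$, equality is immediate.
So $\nu$ agrees with $N$.

The zeros of $\nu$ form a prime ideal, and $\nu$ induces an absolute value on the fraction field of the quotient.
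This is unbounded on the integers, so Ostrowski's theorem applies.
We obtain a complex amplitude $\chi$ on $T$, with $\chi(1)=1$ and
\begin{equation}\label{eq:local}
p(x)=|\chi(x)|^\alpha\qquad(x\in T).
\end{equation}
The exponent $\alpha=\gamma/s>0$ does not depend on $T$, because $2^\alpha=p(2)$.

In particular $p(n)=n^\alpha$.
So $nt$ was among the original denominators, and all non-negative rationals are labels.
They commute with everything.

\subsection{Modulus and phase}\label{sec:phase}

From now on, take only those commuting sets $T$ that contain $u$ and the non-negative rationals.
Every label $x$ lies in one, namely the set that it generates with them.
Conjugating $\chi$ if necessary, arrange that $\omega=\chi(u)$ has $\Im\omega\ge0$.

Write $|x|=p(x)^{1/\alpha}$.
For $x\in T$, \eqref{eq:local} gives
\begin{equation}\label{eq:survey}
\begin{aligned}
2\Re\chi(x)&=|1+x|^2-1-|x|^2,\\
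2\Re\big(\bar\omega\,\chi(x)\big)&=|u+x|^2-|u|^2-|x|^2 .
\end{aligned}
\end{equation}
The first equation with $x=u$, together with $|\omega|^\alpha=q$, fixes $\omega$ independently of $T$.

The closure $K$ of $\chi(T)$ is a convex cone that contains $\R_+$ and is closed under multiplication.
If it has a non-real member, the powers of that member lie in no half-plane bounded by a line through the origin, so $K=\C$.
Otherwise $K$ is $\R$ or $\R_+$.
By continuity, \eqref{eq:J} passes to all $\xi,\eta\in K$ in the form
\begin{equation}\label{eq:JK}
\lambda\ \le\ \tau\,\frac{|\xi+\omega\eta|^\alpha+|\omega\xi+\eta|^\alpha}{|\xi|^\alpha+|\eta|^\alpha}\ \le\ \Lambda
\qquad(\xi,\eta\text{ not both zero}).
\end{equation}
Whenever $-\omega\in K$, we may extinguish the first output by taking $\xi=-\omega$ and $\eta=1$.
The denominator is then $1+q=1/\tau$, so
\begin{equation}\label{eq:dark}
\lambda\le\tau^2\,|1-\omega^2|^\alpha .
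\end{equation}
For real $\omega$ this would give $\lambda\le\tau^2$, since $|\omega|\le1$, and that is false.
So real $\omega$ is compatible only with $K=\R_+$.
Two alternatives remain.
\begin{center}
\begin{tabular}{ll}
\emph{Classical:} & $\omega$ is real and positive, and $K=\R_+$ for every $T$.\\
\emph{Quantum:} & $\omega$ is not real, and $K=\C$ for every $T$.
\end{tabular}
\end{center}

In the classical case, the first equation of \eqref{eq:survey} determines $\chi(x)$.
In the quantum case, the two equations together determine it.
Either way $\chi(x)$ is a fixed continuous function of $|x|$, $|1+x|$ and $|u+x|$, regardless of $T$.
Call it $\psi(x)$.

Thus $\psi$ is defined on all labels, it has $p=|\psi|^\alpha$, and it respects sums and products within each $T$.
By \eqref{eq:continuity}, $\psi(x+z_n)\to\psi(x)$ whenever $N(z_n)\to0$.

\subsection{The sum and product rules}

Now let $x$ and $y$ be any labels, commuting or not.
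With $v_n=x+y+xy/n$ we have
\[
(1+x/n)(1+y/n)=1+v_n/n .
\]
The product rule for rates turns this into
\[
\big|1+\psi(x)/n\big|^2\ \big|1+\psi(y)/n\big|^2=\big|1+\psi(v_n)/n\big|^2 .
\]
Subtract 1, multiply by $n$, and let $n\to\infty$.
Since $N(xy/n)\to0$, we have $\psi(v_n)\to\psi(x+y)$.
The result is that
\[
E=\psi(x+y)-\psi(x)-\psi(y)
\]
has zero real part.
In the classical case $E$ is real, so it vanishes.
In the quantum case, repeating the argument with $ux$ and $uy$ gives $\Re(\omega E)=0$ as well, and again $E=0$.
That is the \emph{sum rule}.

Each label commutes with itself, so $\psi$ preserves squares.
Expanding $\psi\big((x+y)^2\big)$ by the sum rule then gives
\[
\psi(xy)+\psi(yx)=2\,\psi(x)\psi(y).
\]
By \eqref{eq:prod}, the numbers $\psi(xy)$, $\psi(yx)$ and $\psi(x)\psi(y)$ have equal modulus.
The midpoint of two points on a circle lies on that circle only if they coincide.
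Hence $\psi(xy)=\psi(x)\psi(y)$, which is the \emph{product rule}.

So $\psi$ is an amplitude, and in the quantum case \eqref{eq:feynman} are the \emph{Feynman rules}.
Any other complex amplitude with $p=|\psi'|^{\alpha'}$ has $2^{\alpha'}=p(t+t)/p(t)=2^\alpha$.
It extends to fractions and, after possible conjugation, can serve as every $\chi$.
Thus $\psi$ is unique up to conjugation.

\subsection{The exponent}

Put $k=1$ in the classical case and $k=2$ in the quantum case, and define
\[
M=\tau^k\big(1+|\omega|^k\big)^\alpha=\tau^k\big(1+q^{k/\alpha}\big)^\alpha .
\]
In the classical case, $\xi=\eta=1$ in \eqref{eq:JK} gives $\lambda\le M\le\Lambda$.
In the quantum case, \eqref{eq:dark} gives $\lambda\le M$.
Taking $\xi=1$ and $\eta=\bar\omega$, and keeping only the first output, gives $M\le\Lambda$.

Recall that $q\le1$ and $1+q=1/\tau$.
If $\alpha\ge k$ then $q^{k/\alpha}\ge q$, so $1\le\tau^{k-\alpha}\le M$.
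If $\alpha\le k$ these inequalities reverse.
Either way $\tau^{k-\alpha}$ lies between $\lambda$ and $\Lambda$, and we have proved our main result.

\panel{\textbf{Theorem 2.}\quad If the Junction Postulate holds, then $p=|\psi|^\alpha$ for a unique $\alpha>0$ and a complex amplitude $\psi$ that is unique up to conjugation.
Either all values of $\psi$ lie in $\R_+$ (put $k=1$), or $\psi(r)/\psi(t)$ is not real (put $k=2$).
In both cases
\begin{equation}\label{eq:exponent}
\lambda\ \le\ \tau^{\,k-\alpha}\ \le\ \Lambda .
\end{equation}}

A lossless junction has $\lambda=\Lambda=1$, so $\alpha=k$.
For $k=1$ we have $p=\psi$, which is ordinary probability calculus.
For $k=2$ we have
\begin{equation}
p(x)=|\psi(x)|^2,
\end{equation}
which is the \emph{Born rule}.
The real and imaginary parts of $\psi$ are the pairs that were postulated in \cite{SK}.

A single observation of interference, $p(x+y)\ne p(x)+p(y)$, then selects the second alternative.
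For an imperfect junction the exponent remains close.
For example, a balanced junction whose gain stays within $1\%$ of unity has $|\alpha-k|<0.015$.

\subsection{Limits of tolerance}

\emph{The threshold $\lambda>\tau$ cannot be relaxed, for any $\tau$.}
Take $S=\R_+$ with ordinary multiplication and $p(x)=x$, but let combination select the larger of its arguments.
With $t=\tau$ and $r=1-\tau$, the total output lies between $\tau(x+y)$ and $x+y$.
All our assumptions hold except that $\lambda=\tau$.
Yet combining $x$ with itself returns $x$, so every amplitude is zero.

\emph{For a balanced junction, every exponent allowed by \eqref{eq:exponent} occurs.}
Take $p(x)=|x|^\alpha$, either on $\R_+$ with $t=r=1$, or on $\C$ with $t=1$ and $r=i$.
For $a,b\ge0$ not both zero and $\kappa>0$, the ratio $(a+b)^\kappa/(a^\kappa+b^\kappa)$ lies between $1$ and $2^{\kappa-1}$.
In the first example, with $\kappa=\alpha$, this places $G$ between $1$ and $2^{\alpha-1}$.
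In the second, the squared moduli of the outputs total twice those of the inputs.
Applying the same bound with $\kappa=\alpha/2$ to inputs and to outputs places $G$ between $1$ and $2^{\alpha-2}$.

\emph{If labels have negatives, as pairs do, then $\lambda>\tau^2$ is enough, and only the quantum alternative occurs.}
The condition $\lambda>\tau$ was used in three places.
Estimate \eqref{eq:lower} now follows from \eqref{eq:triangle} with $\delta=\beta=\frac12$, because $N(-z)=N(z)$.
If \eqref{eq:limitless} failed, the binomial argument would give $p(1-u^2)\le1$, and the inputs $-u$ and $1$ in \eqref{eq:J} would give $\lambda\le\tau^2$.
Finally we may include $-1$ in every $T$, so that \eqref{eq:dark} excludes real $\omega$ outright.

For a balanced junction this threshold is $\frac14$, and it too is best possible.
Take the integers modulo 5, as in modal quantum theory \cite{Modal}, with $p=1$ on non-zero labels, $t=1$ and $r=2$.
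The junction is invertible, so $\frac14\le G\le1$, but there is no non-zero complex amplitude.

\emph{Neither the exchange symmetry nor condition} (i) \emph{can be dropped.}
Real amplitudes with $p=x^2$ admit the lossless but asymmetrical outputs $(x+y)/\sqrt2$ and $(y-x)/\sqrt2$.
Quaternions with $p=|x|^2$ admit the lossless symmetrical junction $t=1/\sqrt2$, $r=\mathbf i/\sqrt2$, which fails only (i).

\section{Commentary}

``\emph{Quantum phenomena do not occur in a Hilbert space, they occur in a laboratory.}''
--- Asher Peres \cite{Peres}
\medskip

The table shows what each derivation assumes and what it leaves standing.
\begin{center}
{\small
\begin{tabular}{|l|c|c|c|}
\hline
ASSUMPTION & Ref.~\cite{SK} & Theorem 1 & Theorem 2\\
\hline\hline
Combination and chaining & \checkmark & \checkmark & \checkmark\\
Product rule for rates & \checkmark & \checkmark & \checkmark\\
\hline
Limitless combination & \checkmark & derived & derived\\
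Real coordinates & \checkmark & derived & derived\\
Dimension & 2 & derived & derived\\
Uniform proper prior & \checkmark & & \\
Mean rates add & unit inputs & all inputs & \\
Junction, with bounded error & & & \checkmark\\
\hline\hline
Surviving numbers & $\C$ & $\R_+,\R,\C,\HH$ & $\R_+,\C$\\
\hline
\end{tabular}}
\end{center}
In \cite{SK}, probability and quantum theory share their symmetries but are given different dimensions by hand.
Here they are the two solutions of one problem, and the dimension is part of the answer.

The Junction Postulate is a physical assumption, and we do not claim to have obtained complex numbers for nothing.
Some such assumption is unavoidable, because reals and quaternions pass every earlier test.
This one mentions no coordinates and tolerates error.
It does concern all inputs, so that finite data can support or refute it but cannot establish it.
The properties of Section 2 are taken as exact.
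Our conclusions concern the calculus of paths, and we have not derived dynamics or the composition of separate systems.

The derivation of amplitude rules from consistency goes back to Tikochinsky \cite{Tikochinsky} and Caticha \cite{Caticha}, who took the numbers to be complex.
Later treatments \cite{GKS,SK,SK21} start from pairs.
The closest work is that of K\"oplinger, Habeck and Goyal \cite{KHG}, who reach the associative composition algebras from an operational model with path reversal, together with choices that supply units, inverses and real scalars.
They find no grounds within that model for excluding the split algebras or the quaternions, and note that a triangle inequality would exclude the former.
Our assumptions differ from theirs.
With non-negative rates, either of our thought-experiments removes the split algebras, and the junction removes the quaternions too.

Several of our conclusions were known once the numbers had been given.
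Aaronson \cite{Aaronson} showed that, for real or complex amplitudes with a power-law rate, non-trivial conserving linear maps need exponent 2, or exponent 1 on non-negative vectors.
Ustun \cite{Ustun} obtains the Born rule from additivity of phase averages, assuming complex amplitudes and a phase-invariant polynomial rate.
That a lossless symmetrical beam splitter puts its complex coefficients in quadrature is standard optics \cite{Degiorgio,Zeilinger}, and Theorem 2 supplies a converse.
Categorical reconstructions \cite{Vicary,HK} also derive their scalars, from exact axioms that include an adjoint operation.

Among our tools, differencing \cite{Szekelyhidi,Lukasik}, Artin's device \cite{Artin} and the classification of normed algebras \cite{Albert,UW} are established.
Passing from a semiring to fractions and then to differences is also used by Fritz \cite{Fritz}, for preordered semirings.
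To our knowledge, the new results are the derivation of \eqref{eq:sorkin} and Theorem 1 from scrambling on abstract labels, and the two-way classification of Theorem 2 with its sharp tolerances.

Those tolerances give one precise form to Weinberg's remark.
Within these symmetries, a calculus that comes close to conserving rates at one symmetrical junction already has the arithmetic of probability or of quantum theory.

\end{document}
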